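\documentclass[preprint,pre,12pt]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Mean spectral density of random regular graphs with off-diagonal disorder: convergence of the Cauchy iteration and the band-center singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral density of a random regular graph with random edge weights is determined by a recursive equation for the local Green function. Bogomolny and Giraud approximated its real solution by a Cauchy distribution and by one iteration of it, an approach designed for large coordination number. We treat every coordination number $K+1\geq3$ and a class of weights that includes Gaussian and uniform ones. We prove that at each non-zero energy inside the band the real solution is unique, and that the iteration converges to it geometrically from any Cauchy distribution. For Gaussian weights the density is analytic away from zero energy. At zero energy it is finite, and we obtain its leading singular term together with the amplitude. This term is proportional to $|E|^{(K-1)/2}$, with an extra logarithm when $K\equiv1\pmod 4$. A prediction of Bapst and Semerjian is thereby proved for $K=2,3,4$ and corrected for larger $K$.
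\end{abstract}

\maketitle

\section{Introduction}

Sparse random matrices whose graph looks locally like a tree can be studied through a closed equation for the distribution of a single Green function \cite{act}. In this note we consider random regular graphs with coordination number $K+1\geq3$, zero diagonal, and independent random weights $V$ on the edges. At a real energy $E$ the equation requires that
\begin{equation}
x=-\frac{1}{E+\sum_{j=1}^K V_j^2x_j}
\label{real}
\end{equation}
have the same distribution as the independent real variables $x_j$. We call it the real tree equation.

Bogomolny and Giraud \cite{bg} observed that the usual `mean-field' treatment of \eqref{real} replaces the law of $x$ by a Cauchy distribution. In this way they recovered the single defect approximation (SDA) of \cite{monasson}, introduced a modified effective medium approximation (MEMA), and computed a correction from one iteration of \eqref{real}. Their formulas follow the numerical data closely, but the justification rests on large $K$ and gives no error bound. It leaves open whether \eqref{real} determines a single distribution, and whether further iterations lead to the true density at fixed $K$.

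The behavior at $E=0$, where the numerical density has a peak, is also unsettled. From a non-rigorous analysis and numerical data, Bapst and Semerjian \cite{bs} proposed the form
\begin{equation}
\rho(E)\simeq\rho(0)-c\,|E|^{(K-1)/2},
\label{peak}
\end{equation}
which is quoted in \cite{bg} with $c>0$.

Few rigorous results are available for off-diagonal disorder. As explained in \cite{bs}, the Wegner-type estimate of \cite{klopp} gives a locally bounded density away from $E=0$. It gives nothing at $E=0$, where the density of the one-dimensional chain diverges \cite{dyson}. The logarithmic H\"older bound of \cite{bordenave} needs some of the weights to be bounded away from zero. The smoothness and analyticity theorems of \cite{acosta,klein,dolai,kaminaga} concern diagonal disorder that is nearly Cauchy, weak or strong. Geometric convergence of the iteration is proved in \cite{drogin} for diagonal disorder at complex energies, with a rate that degenerates on the real axis.

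Our aim is to settle these questions for all $K\geq2$, without a small parameter. Several ingredients are borrowed. Integral equations with a Bessel kernel appear in \cite{rodgers} and were combined with the implicit function theorem in \cite{acosta,klein}. The projection of complex solutions onto real ones by Cauchy distributions is used in \cite{bg} and made systematic in \cite{drogin}. Our inequality \eqref{main} is an averaged infinitesimal form of the hyperbolic contraction used in \cite{fhs,drogin}. The main new step is to maximize this inequality over all complex distributions with a given real projection, and to analyze the case of equality. This proves strict linear stability whether the states are localized or extended.

The note is organized as follows. Section~\ref{density} fixes the model and states the results. In Section~\ref{integral} the tree equation is written as an integral equation and linearized. Section~\ref{nonzero} treats non-zero energies and Section~\ref{center} the band center. Section~\ref{conclusion} summarizes what is proved and what is not.

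\section{Spectral density}\label{density}

Let $p$ be the density of $V$. Only $w=V^2$ matters, so we take $p$ even. We assume throughout that:
\begin{itemize}
\item[(H1)] For some $v_0\in(0,\infty]$, $p$ vanishes beyond $v_0$ and has a positive lower bound on each interval $[0,v]$ with $v<v_0$.
\item[(H2)] $p$ has bounded variation, and $\int_{(0,\infty)}(v^{-1/2}+v^3)\,|\dd p(v)|<\infty$.
\end{itemize}
Gaussian, uniform and two-sided exponential weights qualify. We write $p(0)=p(0+)$, $w_0=v_0^2$ and $E_*=2v_0\sqrt K$. The spectrum of the infinite tree is contained in $[-E_*,E_*]$. The density of $w$ is $p(\sqrt w)/\sqrt w$. Hence $\langle w\rangle<\infty$, $\langle w^{-s}\rangle<\infty$ for $0<s<1/2$, and $\ln w$ has a bounded density.

Write the complex energy as $\ii\eta$, with $\eta$ in $\HH=\{\re\eta\geq0\}$, and the Green function at the root of a branch as $\ii y$. The tree equation is the equality in law
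\begin{equation}
y=\frac1S,\qquad S=\eta+\sum_{j=1}^Kw_jy_j .
\label{te}
\end{equation}
It reduces to \eqref{real} for $\eta=-\ii E$ and $x=\ii y$.

We use the following standard facts \cite{bl,bcc,bs}. The eigenvalue distribution of the weighted random regular graph converges to the mean spectral measure of the infinite tree. For $\re\eta>0$ the Green function of a branch solves \eqref{te} with $\re y>0$, and $y>0$ if $\eta$ is real. The Stieltjes transform of the limiting measure at $\ii\eta$ is $\ii F(\eta)$, where
\begin{equation}
F(\eta)=\Big\langle\Big(\eta+\sum_{j=1}^{K+1}w_jy_j\Big)^{-1}\Big\rangle .
\label{F}
\end{equation}
On any open interval of energies to which $F$ extends continuously, the measure has the continuous density $\rho(E)=\pi^{-1}\re F(-\ii E)$.

Let $g_0$ be a Cauchy density, and let $g_{n+1}$ be the density of \eqref{real} when the $x_j$ have density $g_n$. For $x_j$ distributed according to $g_n$, let $\rho_n(E)$ and $\rho_n'(E)$ be the values at zero of the densities of
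\[
E+\sum_{j=1}^{K+1}V_j^2x_j\qquad\text{and}\qquad V^2x_2-\frac1{x_1},
\]
respectively. When $g_0$ is chosen self-consistently, $\rho_0$ is the SDA, $\rho_0'$ is the MEMA, and $\rho_1'$ is the first order formula of \cite{bg}.

\begin{theorem}\label{t1}
Let $K\geq2$ and $0<|E|<E_*$. Equation \eqref{real} has exactly one solution, and this solution has a density $g$. For every Cauchy density $g_0$ there are $C<\infty$ and $\theta<1$ such that
\[
\|g_n-g\|_{L^1}+|\rho_n(E)-\rho(E)|+|\rho'_n(E)-\rho(E)|\leq C\theta^n .
\]
On $0<|E|<E_*$ the spectral density $\rho$ is continuous. It is $C^\infty$ there if $p$ is a Schwartz function, and real analytic if $p$ is Gaussian.
\end{theorem}

\begin{theorem}\label{t2}
Let $K\geq2$ and $\nu=(K-1)/2$. At $\eta=0$, Eq.~\eqref{te} has exactly one solution $y$ with values in $(0,\infty)$. For this solution
\[
A=\sqrt\pi\,p(0)\,\langle y^{-1/2}\rangle\qquad\text{and}\qquad
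\rho(0)=\frac1\pi\Big\langle\Big(\sum_{j=1}^{K+1}w_jy_j\Big)^{-1}\Big\rangle
\]
are finite and positive. The spectral density is continuous near $E=0$. There is a real polynomial $\Pi$ with $\Pi(0)=\rho(0)$ such that, as $E\to0$,
\begin{equation}
\rho(E)=\Pi(E^2)+A^{K+1}s_K(E)+O(|E|^{\nu+1/4}),
\label{result}
\end{equation}
where
\[
s_K(E)=\begin{cases}
-\dfrac{|E|^\nu}{2\,\Gamma(\nu+1)\sin(\pi\nu/2)},&K\not\equiv1\pmod4,\\[3mm]
\dfrac{(-1)^{\nu/2}}{\pi\,\nu!}\,E^\nu\ln\dfrac1{|E|},&K\equiv1\pmod4 .
\end{cases}
\]
\end{theorem}

The value $E=0$ must be excluded from Theorem~\ref{t1}. At that energy, multiplying the initial $x$ by $2$ multiplies the $n$th iterate by $2^{(-1)^n}$, so the iteration cannot converge for all $g_0$.

\section{Integral form of the tree equation}\label{integral}

\subsection{Laplace transforms}

For $y\in\HH\setminus\{0\}$ and $t\geq0$ put $\psi_y(t)=\langle\ee^{-twy}\rangle$, the average being over $w$. Then
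\begin{equation}
|1-\psi_y(t)|\leq C\min(1,|ty|),\quad |\psi_y(t)|\leq C\min(1,|ty|^{-1/2}),
\label{psi1}
\end{equation}
\begin{equation}
\big|\psi_y(t)-p(0)\sqrt{\pi/(ty)}\big|\leq C|ty|^{-3/4}.
\label{psi2}
\end{equation}
To see this, let $I(v)=\int_v^\infty\ee^{-tyr^2}\dd r$. One integration by parts gives $|I(v)|\leq1/(|ty|v)$. Since $I(0)=\frac12\sqrt{\pi/(ty)}$, we also have $|I(v)|\leq C|ty|^{-1/2}$, and so $|I(v)|\leq C|ty|^{-3/4}v^{-1/2}$. Now $\psi_y(t)=2p(0)I(0)+2\int I\,\dd p$, and (H2) gives \eqref{psi2}. The bounds \eqref{psi1} follow from \eqref{psi2} and $\langle w\rangle<\infty$.

Define
\begin{equation}
k(x)=\big\langle\sqrt{w/x}\,J_1(2\sqrt{wx})\big\rangle=\frac1x\int_0^\infty J_0(2v\sqrt x)\,\dd\big(vp(v)\big).
\label{kernel}
\end{equation}
The second form comes from $J_1=-J_0'$. As $|J_1(r)|\leq r/2$ and $|J_0(r)|\leq r^{-1/2}$, we have $|k(x)|\leq C(1+x)^{-5/4}$. Let
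\[
(\cK f)(t)=\int_0^\infty t\,k(ts)f(s)\,\dd s=\int_0^\infty k(x)f(x/t)\,\dd x .
\]
For $\re S>0$ the Laplace transform of $\sqrt{b/s}\,J_1(2\sqrt{bs})$ is $1-\ee^{-b/S}$. Setting $b=tw$ and averaging gives
\begin{equation}
\psi_{1/S}=1-\cK[\ee^{-sS}].
\label{bessel}
\end{equation}
By continuity this holds for all $S\in\HH\setminus\{0\}$.

The transform of a probability measure $P$ on $\HH$ is $\phi(t)=\int\ee^{-tu}\dd P(u)$, $t\geq0$. Let $\cL$ be the convex set of transforms that tend to zero at infinity. Suppose $\phi\in\cL$, and let $S=\eta+u_1+\dots+u_K$ with independent $u_j$ of law $P$. The mean of $\langle\ee^{-sS}\rangle=\ee^{-\eta s}\phi(s)^K$ over a long interval tends to $\PP(S=0)$, so $S\neq0$ almost surely. Let $\cT_\eta P$ be the law of $w/S$. By \eqref{bessel} its transform is
\begin{equation}
\Phi_\eta(\phi)=\langle\psi_{1/S}\rangle=1-\cK\big[\ee^{-\eta s}\phi(s)^K\big],
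\label{Phi}
\end{equation}
which again lies in $\cL$. A solution $y$ of \eqref{te} gives the fixed point $\phi=\langle\psi_y\rangle$. We need three remarks.

(i) For every $\tau>0$,
\begin{equation}
\frac12P(|u|\geq4/\tau)\leq\frac1\tau\int_0^\tau(1-\re\phi(t))\,\dd t ,
\label{tight}
\end{equation}
because $|(1-\ee^{-\tau u})/(\tau u)|\leq\min(1,2/|\tau u|)$. Hence $\cL$ is closed under uniform limits, and the set $\mathcal P(\phi)$ of all laws on $\HH$ with transform $\phi$ is weakly compact.

(ii) The transform does not change if a point mass at $u$, $\re u>0$, is replaced by the Cauchy law on the imaginary axis with center $\operatorname{Im}u$ and width $\re u$. So $\mathcal P(\phi)$ contains a law on the imaginary axis. This law is unique, since for $u=-\ii X$ the transform is the characteristic function of $X$. For $\eta=-\ii E$, the fixed points of $\Phi_\eta$ in $\cL$ therefore correspond one-to-one to the solutions of \eqref{real}, with $X=wx$. If $g_0$ has its pole at $\ii y$, $\re y>0$, the characteristic function of $wx$ under $g_n$ is $\phi^{(n)}=\Phi_\eta^n(\psi_y)$.

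(iii) For $\re\eta>0$ the fixed point in $\cL$ is unique, by an argument of the type used in \cite{bl}. After one iteration $|y|\leq1/\re\eta$. Two coupled iterations satisfy $|y-y'|\leq(\re\eta)^{-2}\sum_jw_j|y_j-y_j'|$. So for large $\re\eta$, $\Phi_\eta^n(\phi)(t)$ has a limit independent of $\phi$. These functions are holomorphic in $\eta$ and bounded by $1$, and Vitali's theorem extends the conclusion to $\re\eta>0$. We denote the fixed point by $\phi_\eta$. Then
\begin{equation}
F(\eta)=\int_0^\infty\ee^{-\eta t}\phi_\eta(t)^{K+1}\dd t .
\label{Fint}
\end{equation}

\subsection{Function space}

Fix $\delta=1/5$ and $\omega(t)=\min(t,1/t)^\delta$. Let $\cB$ be the Banach space of continuous complex functions on $(0,\infty)$ such that $f/\omega\to0$ at both ends, with norm $\|f\|=\sup|f|/\omega$. Let $\cA=\ee^{-t}+\cB$. The operator $\cK$ is bounded on $\cB$, because
\begin{equation}
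\int_0^\infty|k(x)|\,\omega(x/t)\,\dd x\leq\omega(t)\int_0^\infty|k(x)|\max(x,1/x)^\delta\dd x .
\label{Kbound}
\end{equation}

By \eqref{psi1}, $y\mapsto\psi_y$ is continuous from $\HH\setminus\{0\}$ to $\cA$ and holomorphic in the interior. It satisfies $\|\psi_y-\ee^{-t}\|\leq C(|y|^\delta+|y|^{-\delta})$. The set
\[
\cC_R=\big\{\langle\psi_y\rangle:\ \langle|y|^{1/2}+|y|^{-1/2}\rangle\leq R\big\}
\]
is compact in $\cA$. Indeed, the laws of $y$ are tight in $\HH\setminus\{0\}$, weak convergence of these laws gives locally uniform convergence in $t$, and the two ends are controlled by
\begin{equation}
|1-\phi(t)|\leq Ct^{1/2},\qquad|\phi(t)|\leq C(1+t)^{-1/2},\qquad\phi\in\cC_R .
\label{ends}
\end{equation}

The formula $\Phi_\eta(\phi)=\psi_1-\cK[\ee^{-\eta s}\phi^K-\ee^{-s}]$ defines a polynomial map of $\cA$ into itself. Its derivative at $\phi$ is
\[
Df=-\cK[bf],\qquad b(s)=K\ee^{-\eta s}\phi(s)^{K-1}.
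\]
Since $\phi$ vanishes at infinity, both $\Phi_\eta(\phi)$ and $D$ are norm continuous in $(\eta,\phi)\in\HH\times\cA$.

The operator $D^2$ is compact. To see this, approximate $b$ uniformly by continuous functions that vanish for large $s$. Approximate $k$, in the weighted norm of \eqref{Kbound}, by continuous functions with compact support in $(0,\infty)$. The kernel $b(t)\,tk(ts)\,b(s)$ then has compact support in $(0,\infty)^2$, so $b\cK b$ is a norm limit of compact operators. Consequently every non-zero point of the spectrum of $D$ is an eigenvalue of its adjoint.

\subsection{Linearized equation}\label{linear}

Let $\phi\in\cL\cap\cA$ be a fixed point of $\Phi_\eta$, and let $\mu\neq0$ belong to the spectrum of $D$. An eigenvector of the adjoint is a measure $\lambda\neq0$ on $(0,\infty)$ with $\int\omega\,\dd|\lambda|<\infty$ and
\[
\mu\,\dd\lambda(s)=-b(s)\Big(\int tk(ts)\,\dd\lambda(t)\Big)\dd s .
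\]
This measure is finite. Since $K\geq2$, we have $|b|\leq C\omega$ on $[1,\infty)$, so \eqref{Kbound} gives $|\lambda|([1,\infty))<\infty$. As $k$ is bounded and integrable, it follows that $|\lambda|((0,1))\leq C\int\min(t,1)\,\dd|\lambda|(t)<\infty$.

For $\re u>0$ define
\[
a(u)=\int t\ee^{-tu}\dd\lambda(t),\qquad h(u)=|a(u)|\re u .
\]
The function $a$ is holomorphic, and it is not identically zero by uniqueness of Laplace transforms. Finiteness of $\lambda$ implies that $h$ is bounded and tends to zero uniformly as $\re u\to0$. We extend $h$ by zero to a continuous function on $\HH$.

Differentiating \eqref{bessel} in $S$ gives $\cK[s\ee^{-sS}](t)=\langle wS^{-2}t\ee^{-tw/S}\rangle$. Take any $P\in\mathcal P(\phi)$ and apply the eigenvalue equation to $t\ee^{-tu_1}$, $\re u_1>0$. The result is
\begin{equation}
\mu\,a(u_1)=-K\big\langle wS^{-2}a(w/S)\big\rangle,\qquad S=\eta+u_1+\dots+u_K,
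\label{eigen}
\end{equation}
where the average is over $w$ and independent $u_2,\dots,u_K$ of law $P$. Fubini's theorem applies because $|wS^{-2}t\ee^{-tw/S}|\leq1/\re u_1$.

Since $\re(w/S)=w\re S/|S|^2$, the triangle inequality yields
\begin{equation}
|\mu|\,h(u_1)\leq K\Big\langle\frac{\re u_1}{\re S}\,h(w/S)\Big\rangle .
\label{triangle}
\end{equation}
Now let $u_1$ also have law $P$. The $u_j$ are exchangeable and $\sum_j\re u_j\leq\re S$, so the factor $K$ disappears:
\begin{equation}
|\mu|\int h\,\dd P\leq\int h\,\dd(\cT_\eta P).
\label{main}
\end{equation}

If equality holds in \eqref{main}, it holds in \eqref{triangle} for $P$-almost every $u_1$ with $\re u_1>0$. For such a $u_1$, the quantity averaged in \eqref{eigen} lies almost surely on one closed ray from the origin. By continuity,
\begin{equation}
v^2a(v)\ \text{ lies on this ray for }\ v=\frac{w}{\eta+u_1+\dots+u_K},
\label{ray}
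\end{equation}
whenever $0<w<w_0$ and $u_2,\dots,u_K\in\operatorname{supp}P$.

\section{Non-zero energies}\label{nonzero}

\subsection{A priori bounds}

Let $\eta\neq0$ and $u_j=w_jy_j$ with $y_j\neq0$. If $|S|<\varepsilon\leq|\eta|/2$, then $|u_j|\geq|\eta|/(2K)$ for some $j$. Moreover $|u_j|$ is within $\varepsilon$ of $|S-u_j|$, which does not depend on $w_j$. These conditions confine $\ln w_j$ to an interval of length at most $4K\varepsilon/|\eta|$. Therefore
\[
\PP(|S|<\varepsilon)\leq C\varepsilon/|\eta|,
\]
which bounds $\langle|y|^{1/2}\rangle$ for the new variable $y=1/S$. Negative moments at the next step are bounded by
\begin{equation}
\langle|S|^s\rangle\leq|\eta|^s+K\langle w^s\rangle\langle|y_1|^s\rangle,\qquad0<s<1 .
\label{negative}
\end{equation}
Hence $\Phi_\eta^3(\cL)\subset\cC_R$, with $R$ uniform for $\eta$ in compact subsets of $\HH\setminus\{0\}$. All fixed points in $\cL$ lie in $\cC_R$. In particular $\phi_\eta$ has limit points as $\eta\to-\ii E\neq0$. They are fixed points of $\Phi_{-\ii E}$ in $\cL$, so \eqref{real} has a solution.

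Next we show that for $0<|E|<E_*$ and any solution of \eqref{real}, the density $f$ of $X=wx$ obeys
\begin{equation}
f(X)\geq\frac{c}{1+X^2},\qquad c>0 .
\label{lower}
\end{equation}
By symmetry take $E>0$. Let $m_\pm\in[0,\infty]$ be the essential suprema of $\max(\pm X,0)$. They do not both vanish. The density of $w$ is bounded below on $(0,w']$ for every $w'<w_0$. So $f$ is bounded below on compact subsets of $(-m_-,m_+)$. The density of $Z=E+\sum_{j\leq K}X_j$ is then bounded below on compact subsets of $(E-Km_-,E+Km_+)$.

Suppose that $E\geq Km_-$. Then $x=-1/Z<0$ and $0<m_-=w_0/(E-Km_-)<\infty$. This gives $E=Km_-+w_0/m_-\geq E_*$, a contradiction. So the density of $Z$ is bounded below near zero, and that of $x$ is at least $c/x^2$ for large $|x|$. It follows that $m_\pm=\infty$ and that $f$ is bounded below on every compact set. Restricting to $w\leq1$ gives $f(X)\geq c'/X^2$ for large $|X|$. This proves \eqref{lower}.

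\subsection{Strict stability}

Let $\eta=-\ii E$ with $0<|E|<E_*$, and let $\phi\in\cL$ be any fixed point. We claim that the spectral radius of $D$ is less than $1$. Suppose instead that $|\mu|\geq1$, and construct $a$ and $h$ as in Section~\ref{linear}.

Choose $P$ to maximize $\int h\,\dd P$ over the compact set $\mathcal P(\phi)$. The maximum is positive. Indeed, pick $u_*$ with $h(u_*)>0$. By \eqref{lower}, the law on the imaginary axis dominates a positive multiple of the Cauchy law associated with $u_*$. By remark (ii), we may replace that part by a point mass at $u_*$ without leaving $\mathcal P(\phi)$.

Because $\phi$ is a fixed point, $\cT_\eta P\in\mathcal P(\phi)$. So \eqref{main} forces $|\mu|=1$, and $\cT_\eta P$ is also a maximizer. Replace $P$ by $\cT_\eta P$. Equality still holds in \eqref{main}, and $P$ is now the law of $w$ times an independent factor. By (H1) its support contains, with each point, the segment joining that point to $0$.

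Choose $u_1\in\operatorname{supp}P$ with $\re u_1>0$ for which \eqref{ray} holds. Take $u_2=\tau u_1$ with $0<\tau<1$, and let the remaining $u_j$ vanish. As $\eta$ is imaginary and non-zero, it is not a real multiple of $u_1$. Hence the points
\[
v=\frac{w}{\eta+(1+\tau)u_1},\qquad0<w<w_0,\quad0<\tau<1,
\]
fill an open set. The holomorphic function $v^2a(v)$ maps this set into a ray, so it is a constant, and the constant is not zero. But then $h(v)$ is proportional to $1/v$ for $v>0$, which contradicts the boundedness of $h$. The claim is proved.

\subsection{Convergence of the iteration}

By stability, $\Phi_\eta$ is a contraction, in an equivalent norm, on a small open ball $U\subset\cA$ around $\phi$. We now pass from local to global attraction.

The fixed point is an average $\langle\psi_y\rangle$ that converges in norm. It therefore lies in the closed convex hull of $\{\psi_y:\re y>0\}$, and some convex combination $\sum_{i=1}^rc_i\psi_{y_i}$ with $\re y_i>0$ lies in $U$. Keep the $c_i$ and $t$ fixed, and consider
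\[
(y_1,\dots,y_r)\mapsto\Phi_\eta^n\Big(\sum_ic_i\psi_{y_i}\Big)(t).
\]
These functions are holomorphic on a product of open half-planes and are bounded by $1$. They converge to the constant $\phi(t)$ on a non-empty open set. By Montel's theorem and the identity theorem they converge to $\phi(t)$ everywhere.

Setting all $y_i=y$ gives $\phi^{(n)}(t)\to\phi(t)$ for every initial Cauchy law. The fixed point $\phi$ was arbitrary and the sequence $\phi^{(n)}$ does not depend on it, so the fixed point is unique. Compactness of $\cC_R$ turns pointwise convergence into convergence in $\cA$. The iterates thus enter $U$, and
\begin{equation}
\|\phi^{(n)}-\phi\|\leq C\theta^n,\qquad\theta<1 .
\label{geometric}
\end{equation}

Compactness and uniqueness also show that $\phi_\eta$ extends continuously to $\eta=-\ii E$. By \eqref{ends} and $K+1\geq3$, dominated convergence applies to \eqref{Fint}. So $\rho$ is continuous, and
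\begin{equation}
\rho(E)=\frac1\pi\re\int_0^\infty\ee^{\ii Et}\phi(t)^{K+1}\dd t .
\label{rho}
\end{equation}
Fourier inversion gives the same formula for $\rho_n$ and $\rho_n'$ ($n\geq1$), with $\phi^{K+1}$ replaced by $(\phi^{(n)})^{K+1}$ and $(\phi^{(n-1)})^K\phi^{(n)}$. In both cases the integrand changes by at most $C\theta^n\omega(t)(1+t)^{-K/2}$, which is integrable.

Under $g_n$, the variable $Z=-1/x$ has characteristic function $\ee^{\ii Et}\phi^{(n-1)}(t)^K$ for $t\geq0$. By \eqref{ends}, \eqref{geometric} and Plancherel's theorem, its density converges in $L^2$ at rate $\theta^n$. By \eqref{tight}, $\PP(|Z|>L)\leq CL^{-1/2}$. The $L^1$ distance is therefore at most $C(L^{1/2}\theta^n+L^{-1/2})$, and we take $L=\theta^{-n}$. Inversion preserves this distance, so $\|g_n-g\|_{L^1}\leq C\theta^{n/2}$.

\subsection{Smoothness}

Let $p$ be a Schwartz function. Integrate by parts once more in \eqref{kernel}, using that $\int_0^rJ_0$ is bounded. This gives
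\[
|k(x)|\leq C\|p\|_*(1+x)^{-3/2},\qquad\|p\|_*=\int_0^\infty\big(v^2|p|+|(vp)''|\big)\dd v .
\]
All the preceding arguments then hold with $\delta=2/5$. For this choice $(K+1)\delta>1$, so the integral in \eqref{rho} is a continuous polynomial on $\cA$.

Instead of varying $E$, we replace $V$ by $\sigma V$, with density $p_\sigma$. The spectral density at $E$ becomes $\sigma^{-1}\rho(E/\sigma)$, and the map becomes
\[
\phi\mapsto\psi_{\sigma^2}-\cK_\sigma[\ee^{\ii Es}\phi^K-\ee^{-s}].
\]
The kernel of $\cK_\sigma$ is linear in $p_\sigma$. The function $\sigma\mapsto p_\sigma$ is $C^\infty$ in the norm $\|\cdot\|_*$, and for Gaussian $p$ it is holomorphic near $\sigma=1$. Since $1-D$ is invertible, the implicit function theorem gives a fixed point with the same regularity in $\sigma$. For real $\sigma$ near $1$ this fixed point is the limit of iterates started at $\phi$. It thus lies in $\cL$ and is the unique solution for $p_\sigma$. By \eqref{rho}, $\rho(E/\sigma)$ is $C^\infty$ in $\sigma$, and analytic in the Gaussian case. This completes the proof of Theorem~\ref{t1}.

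\section{Band center}\label{center}

\subsection{Solution at zero energy}

We return to $\delta=1/5$. For real $\eta>0$ the variable $y$ is positive. Choose a sequence $\eta\downarrow0$ along which its law converges on $[0,\infty]$. The recursion is continuous on this compact interval, so the limit solves \eqref{te} with $\eta=0$. We must exclude atoms at the ends. Their masses $\alpha=\PP(y=\infty)$ and $\beta=\PP(y=0)$ satisfy
\[
\alpha=\beta^K,\qquad\beta=1-(1-\alpha)^K,
\]
as in the theory of matchings on sparse graphs \cite{ks,bls}.

Thus $\beta$ is a fixed point of $q\circ q$, where $q(x)=1-x^K$. The derivative $(q\circ q)'=K^2(x-x^{K+1})^{K-1}$ takes the value $1$ at most twice on $[0,1]$. By Rolle's theorem the only fixed points are $0$, $1$ and the fixed point of $q$. The case $\beta=1$ would give $\alpha+\beta=2$. So if there are atoms, then $0<\beta<1$ and $\alpha=\beta^K=1-\beta$.

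To rule this out, take $K+1$ independent pairs $(w_j,y_j)$ at $\eta>0$, and put
\[
y_j'=\Big(\eta+\sum_{i\neq j}w_iy_i\Big)^{-1},\qquad
n_j=\frac{w_jy_j}{\eta+\sum_iw_iy_i}=\frac{w_jy_jy_j'}{1+w_jy_jy_j'} .
\]
The $n_j$ are the edge occupation probabilities of the monomer-dimer model \cite{hl}. For each $j$, the variables $w_j,y_j,y_j'$ are independent, and $y_j'$ has the law of $y_j$. The symmetry of $n_j$ gives
\[
\Big\langle\sum_jn_j\mathbf 1(y_j>1,\ y_j'\leq1)\Big\rangle=\Big\langle\sum_jn_j\mathbf 1(y_j\leq1,\ y_j'>1)\Big\rangle .
\]
In the limit each $y_j$ is $0$ or $\infty$. The sum on the left tends to $1$ when at least two of them are infinite. The sum on the right is at most $1$, and it tends to $0$ unless all of them vanish. Therefore
\[
1-\beta^{K+1}-(K+1)\alpha\beta^K\leq\beta^{K+1}.
\]
With $\beta^K=\alpha$ and $\alpha+\beta=1$, this reads $\beta\leq\sqrt K\,\alpha$. But then
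\[
1+\sqrt K\geq\frac1\alpha=\beta^{-K}=\Big(1+\frac\alpha\beta\Big)^K\geq\big(1+K^{-1/2}\big)^K>1+\sqrt K,
\]
which is impossible. Hence a solution with values in $(0,\infty)$ exists.

Let $y$ be any such solution, and put $\ell_\pm=\langle\min(y^{\pm1},L)^{1/4}\rangle$. From $1/y=\sum_jw_jy_j$ we get
\[
\ell_-\leq K\langle\max(w,1)^{1/4}\rangle\,\ell_+ .
\]
Also $y\leq R$ if $w_2y_2\geq1/R$, while $y\leq1/(w_1y_1)$ always. This gives
\[
\ell_+\leq R^{1/4}+\PP(wy<1/R)\,\langle\max(1/w,1)^{1/4}\rangle\,\ell_- .
\]
For large $R$ the two inequalities give $\ell_+\leq2R^{1/4}$, uniformly in $L$. So $\langle y^{\pm1/4}\rangle<\infty$, and $\phi_0=\langle\psi_y\rangle$ belongs to $\cA$.

Now apply Section~\ref{linear} at $\eta=0$, with $P$ the law of $wy$. Here $\cT_0P=P$. Also $\int h\,\dd P>0$, because $P$ has a density on $(0,\infty)$ and the zeros of $a$ are isolated. Thus \eqref{main} gives $|\mu|\leq1$.

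Suppose that $\mu=1$, so that equality holds in \eqref{main}. Use \eqref{ray} with $u_2=\dots=u_K=0$ and arbitrarily small $u_1$. It shows that $a$ maps all of $(0,\infty)$ into a single ray. By \eqref{eigen}, $a$ also maps $(0,\infty)$ into the opposite ray, so $a=0$, a contradiction. The spectrum of $D$ therefore lies in the closed unit disc and does not contain $1$.

\subsection{Small energies}

Consider the damped map $\phi\mapsto\frac12(\phi+\Phi_\eta(\phi))$. At $\eta=0$, $\phi=\phi_0$, its derivative has spectral radius less than $1$. In an equivalent norm it is therefore a uniform contraction of a small closed ball $U_0$ around $\phi_0$, for all small $\eta\in\HH$. Its fixed point depends continuously on $\eta$. The iterates of $\phi_0$ stay in $\cL$, so by remarks (i) and (iii) this fixed point equals $\phi_\eta$ when $\re\eta>0$. We use the same notation on the boundary. The contraction property gives
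\begin{equation}
\|\phi_\eta-\chi\|\leq C\|\Phi_\eta(\chi)-\chi\|,\qquad\chi\in U_0 .
\label{residual}
\end{equation}
In particular $\phi_0=\lim_{\eta\downarrow0}\phi_\eta$, whichever positive solution we started from. The transform determines the law of $wy$ on $(0,\infty)$, and hence that of $y=1/\sum_jw_jy_j$. The positive solution is thus unique.

We next find the decay of $\phi_\eta$, uniformly in small $\eta$ with $\re\eta>0$ or $\eta=0$. For $0<s<1$,
\[
\cos\frac{\pi s}2\,\langle|y|^s\rangle\leq\re\langle y^s\rangle=\frac1{\Gamma(s)}\re\int_0^\infty t^{s-1}\ee^{-\eta t}\phi_\eta(t)^K\dd t .
\]
So a bound $|\phi_\eta(t)|\leq C(1+t)^{-r}$ gives $\langle|y|^s\rangle\leq C$ for $s<\min(1,2r)$. Then \eqref{negative} bounds $\langle|y|^{-s}\rangle$, and \eqref{psi1} improves $r$ to $\min(s,1/2)$. Start from $r=1/5$ and take $s=1/3$, $1/2$, $3/4$ in turn. Together with \eqref{psi2} this yields
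\begin{equation}
|\phi_\eta(t)|\leq C(1+t)^{-1/2},\qquad|\phi_\eta(t)-A_\eta t^{-1/2}|\leq Ct^{-3/4},
\label{tail}
\end{equation}
where $A_\eta=\sqrt\pi\,p(0)\langle y^{-1/2}\rangle$ and $A_0=A\in(0,\infty)$. By dominated convergence in \eqref{Fint}, $F$ is continuous on a closed half-disc around $0$. This proves the continuity of $\rho$ and the formula for $\rho(0)$.

Put $\gamma=\nu+1/4$ and $d=\lfloor\nu\rfloor$. Then $d+1/4\leq\gamma<d+1$, $\gamma\geq3/4$ and $\gamma-K/2=-1/4$. For $\zeta\in\HH$ and $0\leq m\leq d$, Taylor's formula gives
\begin{equation}
\Big|\ee^{-\zeta}-\sum_{i=0}^{d-m}\frac{(-\zeta)^i}{i!}\Big|\leq C\min(|\zeta|^{d-m},|\zeta|^{d-m+1})\leq C|\zeta|^{\gamma-m}.
\label{taylor}
\end{equation}

We look for an approximate solution $\chi_\eta=\phi_0+\sum_{j=1}^d\eta^j\chi_j$ with real $\chi_j\in\cB$. Write $\chi_\eta^K=\sum_m\eta^mc_m$. Each product in $c_m$ contains at least $K-m$ factors $\phi_0$, so
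\[
|c_m(s)|\leq C(1+s)^{(m-K)/2},
\]
and $c_m\in\cB$ for $m\geq1$. In the terms with $m\leq d$, expand $\ee^{-\eta s}$ by \eqref{taylor}. The remainders are at most
\[
C|\eta|^\gamma s^{\gamma-m}|c_m(s)|\leq C|\eta|^\gamma\min(s,1/s)^{1/4}.
\]
The terms with $m>d$ have norm $O(|\eta|^{d+1})$. Hence, up to an error of norm $O(|\eta|^\gamma)$,
\[
\ee^{-\eta s}\chi_\eta^K=\phi_0^K+\sum_{j=1}^d\eta^jB_j,\qquad B_j=\sum_{m+i=j}\frac{(-s)^i}{i!}c_m .
\]
Each $B_j$ lies in $\cB$, since it is $o(s^\delta)$ at zero and $O(s^{d-K/2})=O(s^{-1/2})$ at infinity. The equations $\chi_j=-\cK B_j$ read
\[
(1-D)\chi_j=-\cK\big[B_j-K\phi_0^{K-1}\chi_j\big],
\]
and the right-hand side involves only $\phi_0,\chi_1,\dots,\chi_{j-1}$. They can therefore be solved one after another, with real solutions. Then \eqref{residual} gives
\begin{equation}
\|\phi_\eta-\chi_\eta\|\leq C|\eta|^\gamma .
\label{expansion}
\end{equation}

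In particular $\|\phi_\eta-\phi_0\|\leq C|\eta|^{3/4}$. Evaluating \eqref{tail} at $t=1/|\eta|$ shows that $|A_\eta-A|\leq C|\eta|^{1/4}$. Using \eqref{tail} once more,
\begin{equation}
|\phi_\eta(t)-\phi_0(t)|\leq C|\eta|^{1/4}t^{-1/2},\qquad t\geq1/|\eta| .
\label{far}
\end{equation}

\subsection{The singular term}

Call a function of $\eta$ \emph{regular} if it equals a polynomial with real coefficients plus $O(|\eta|^\gamma)$. We first show that
\begin{equation}
\int_0^\infty\ee^{-\eta t}\big(\phi_\eta^{K+1}-\phi_0^{K+1}\big)\dd t
\label{difference}
\end{equation}
is regular. For $t\geq1/|\eta|$, the bounds \eqref{tail} and \eqref{far} make the integrand $O(|\eta|^{1/4}t^{-\nu-1})$. This range contributes $O(|\eta|^\gamma)$.

For $t\leq1/|\eta|$, both $\phi_\eta$ and $\chi_\eta$ are $O((1+t)^{-1/2})$. By \eqref{expansion}, replacing $\phi_\eta$ by $\chi_\eta$ costs at most
\[
C|\eta|^\gamma\int_0^\infty\omega(t)(1+t)^{-K/2}\dd t=O(|\eta|^\gamma).
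\]
Write $\chi_\eta^{K+1}-\phi_0^{K+1}=\sum_{m\geq1}\eta^m\tilde c_m$. As before,
\[
|\tilde c_m(t)|\leq C(1+t)^{(m-K-1)/2}\leq C(1+t)^{m-\nu-3/2},\qquad m\geq1 .
\]
Apply \eqref{taylor} to the terms with $m\leq d$. On this range of $t$, the remainders and the terms with $m>d$ are $O(|\eta|^\gamma(1+t)^{-5/4})$, which integrates to $O(|\eta|^\gamma)$. What is left is a sum of powers $\eta^j$, $1\leq j\leq d$, multiplied by real functions of size $O((1+t)^{j-\nu-3/2})$. These functions are integrable on $(0,\infty)$, and extending their integrals to infinity costs $O(|\eta|^{\nu+1/2})$. So \eqref{difference} is regular.

It remains to treat $\phi_0^{K+1}$. By \eqref{tail},
\[
\phi_0(t)^{K+1}=A^{K+1}t^{-\nu-1}\mathbf 1(t>1)+O\big((1+t)^{-\gamma-1}\big).
\]
The Laplace transform of the last term is regular. This follows from \eqref{taylor} with $m=0$ and
\[
\int_0^\infty\min(|\eta t|^d,|\eta t|^{d+1})\,t^{-\gamma-1}\dd t=C|\eta|^\gamma .
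\]
The first term gives the exponential integral $\int_1^\infty\ee^{-\eta t}t^{-\nu-1}\dd t$. By \cite[\S8.19(iv)]{dlmf}, it is an entire function with real Taylor coefficients plus
\[
\Sigma(\eta)=\begin{cases}\Gamma(-\nu)\,\eta^\nu,&K\text{ even},\\ -(-\eta)^\nu\ln\eta\,/\,\nu!,&K\text{ odd}.\end{cases}
\]
We conclude that $F(\eta)-A^{K+1}\Sigma(\eta)$ is regular. The error bound is uniform for $\re\eta>0$, so it holds also at $\eta=-\ii E$.

The real part of a real polynomial in $-\ii E$ is a polynomial in $E^2$. For even $K$ we have $\re(-\ii E)^\nu=|E|^\nu\cos(\pi\nu/2)$ and $\Gamma(-\nu)=-\pi/(\Gamma(\nu+1)\sin\pi\nu)$. For odd $K$ we use $\ln(-\ii E)=\ln|E|-\ii(\pi/2)\operatorname{sign}E$. In both cases $\pi^{-1}\re\Sigma(-\ii E)=s_K(E)$. This gives \eqref{result} and completes the proof of Theorem~\ref{t2}.

\section{Conclusion}\label{conclusion}

For off-diagonal disorder satisfying (H1) and (H2), the approximations of \cite{bg} are the first terms of a sequence that converges geometrically to the exact spectral density. This holds for every $K\geq2$ and every non-zero energy inside the band. For Gaussian weights, $E=0$ is the only real point where the density is not analytic.

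At the band center, Theorem~\ref{t2} gives, with $A$ depending on $K$ and $p$,
\[
\rho(0)-\rho(E)\sim\begin{cases}
\sqrt{2/\pi}\,A^3|E|^{1/2},&K=2,\\
\frac12A^4|E|,&K=3,\\
\frac4{3\sqrt{2\pi}}A^5|E|^{3/2},&K=4,\\
\frac1{2\pi}A^6E^2\ln(1/|E|),&K=5.
\end{cases}
\]
The prediction \eqref{peak} is thus correct for $K=2,3,4$ and misses a logarithm for $K=5$. For $K\geq6$ the singular term comes after regular even powers of $E$, and its sign is periodic in $K$ with period $8$. For $K=6,7,8$ it is positive, opposite to the sign in \eqref{peak}.

The proof gives no numerical value for the rate $\theta$, and $A$ is expressed through the zero-energy solution rather than in closed form. We have not treated the band edges $\pm E_*$ for bounded weights, diagonal disorder, or graphs with fluctuating coordination number.

\begin{thebibliography}{99}
\bibitem{act} R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C \textbf{6}, 1734 (1973).
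\bibitem{bg} E. Bogomolny and O. Giraud, \emph{Calculation of mean spectral density for statistically uniform tree-like random models}, arXiv:1310.1299.
\bibitem{monasson} G. Biroli and R. Monasson, J. Phys. A \textbf{32}, L255 (1999).
\bibitem{bs} V. Bapst and G. Semerjian, \emph{Lifshitz tails on the Bethe lattice: a combinatorial approach}, J. Stat. Phys. \textbf{145}, 51 (2011), arXiv:1104.5637.
\bibitem{klopp} F. Klopp and S. Nakamura, J. Math. Phys. \textbf{44}, 4975 (2003).
\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{92}, 1331 (1953).
\bibitem{bordenave} C. Bordenave, \emph{Logarithmic regularity of spectral measures on infinite graphs}, arXiv:2606.03006.
\bibitem{acosta} V. Acosta and A. Klein, J. Stat. Phys. \textbf{69}, 277 (1992).
\bibitem{klein} A. Klein, Adv. Math. \textbf{133}, 163 (1998).
\bibitem{dolai} D. R. Dolai and M. Krishna, arXiv:2204.08660.
\bibitem{kaminaga} M. Kaminaga, arXiv:2605.00478.
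\bibitem{drogin} R. Drogin and C. K. Smart, \emph{The regular tree Anderson model at low disorder}, arXiv:2511.10564.
\bibitem{rodgers} G. J. Rodgers and A. J. Bray, Phys. Rev. B \textbf{37}, 3557 (1988).
\bibitem{fhs} R. Froese, D. Hasler, and W. Spitzer, Commun. Math. Phys. \textbf{269}, 239 (2007).
\bibitem{bl} C. Bordenave and M. Lelarge, Random Struct. Algorithms \textbf{37}, 332 (2010).
\bibitem{bcc} C. Bordenave, P. Caputo, and D. Chafa\"i, Ann. Probab. \textbf{39}, 1544 (2011).
\bibitem{ks} R. M. Karp and M. Sipser, in \emph{Proc. 22nd IEEE Symposium on Foundations of Computer Science} (1981), p.~364.
\bibitem{bls} C. Bordenave, M. Lelarge, and J. Salez, Ann. Probab. \textbf{39}, 1097 (2011).
\bibitem{hl} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972).
\bibitem{dlmf} NIST Digital Library of Mathematical Functions, dlmf.nist.gov.
\end{thebibliography}

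\end{document}
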